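\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\z}{\langle z\rangle}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bh}{\mathbf h}
\newcommand{\bff}{\mathbf f}
\newcommand{\bF}{\mathbf F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sE}{\mathsf E}
\newcommand{\sD}{\mathsf D}
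\newcommand{\df}{\stackrel{\rm def}{=}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[The 3D Prandtl-Shercliff model in Sobolev spaces]{Sobolev Well-Posedness and Ill-Posedness for the 3D Prandtl-Shercliff Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prandtl-Shercliff model, Sobolev well-posedness, ill-posedness, spectral stability}
\subjclass[2020]{76D10, 76W05, 76E25}

\begin{abstract}
We study the nonlinear three-dimensional Prandtl-Shercliff model in Sobolev spaces. Its local solvability is governed by a one-dimensional eigenvalue problem which involves only the tangential velocity component perpendicular to the magnetic field. If the profiles of this component are increasing, with an algebraic tail, and have no growing or neutral mode, then the model is locally well-posed. This holds for large data, without loss of derivatives, and with no structural condition on the component parallel to the field. If a single profile has a growing mode, then generic nearby data have no solution in the same space, and the linearization around the corresponding shear flow is ill-posed in every non-analytic Gevrey class. Both cases occur among increasing profiles. The proofs rest on an analysis of oblique waves for which the Shercliff term balances the convection across the field.
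\end{abstract}

\maketitle

\section{Introduction and main results}

The Prandtl-Shercliff model governs the boundary layer that a conducting fluid forms along an insulating wall when a strong magnetic field is applied parallel to the wall. G\'erard-Varet and Prestipino \cite{GP} derived it from the equations of magnetohydrodynamics (MHD), in the regime where the Hartmann and Reynolds numbers are large and comparable. Let the fluid fill $\R^3_+=\{(x,y,z);\ z>0\}$, and let the applied field point in the $x$ direction. With $\nabla=(\pa_x,\pa_y)$, the model reads
\begin{equation}\label{main}
\left\{\begin{aligned}
&(\pa_t+\bu\cdot\nabla+w\pa_z-\pa_z^2)\bu=\bu_\infty'(t)+\pa_x\bff,\\
&\pa_x\bu+\pa_z^2\bff=0,\qquad \nabla\cdot\bu+\pa_zw=0,\\
&(\bu,w,\bff)|_{z=0}=0,\qquad \lim_{z\to+\infty}(\bu,\bff)=(\bu_\infty(t),0).
\end{aligned}\right.
\end{equation}
Here $\bu=(u,v)$ and $w$ are the tangential and normal velocities, $\bff$ is the induced tangential field, and $\bu_\infty'$ is the pressure force driving the uniform outer flow $\bu_\infty$. We write $\bu=\bu^s+\ba$, where $\bu^s=(u^s,v^s)(t,z)$ is a smooth shear flow on $0\le t\le1$:
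\begin{equation}\label{shear}
\left\{\begin{aligned}
&(\pa_t-\pa_z^2)\bu^s=\bu_\infty',\qquad \bu^s|_{z=0}=0,\\
&|\pa_z^j(\bu^s-\bu_\infty+\mathbf b/z)|\le C_jz^{-2-j}\quad\text{for } z\ge1,\ j\ge0,
\end{aligned}\right.
\end{equation}
with a constant vector $\mathbf b=(b_1,b_2)$. The perturbation $\ba$ is not assumed to be small.

Let us first review what is known without the magnetic term. In the classical Prandtl system, $w=-\int_0^z\nabla\cdot\bu$ costs one tangential derivative. In two dimensions, monotonicity in $z$ compensates for this loss \cite{OS,AWXY,MW}; see \cite{JLY} for the global theory. A non-degenerate critical point, on the other hand, causes linear ill-posedness in Sobolev spaces \cite{GD}. In three dimensions, Liu, Wang and Yang proved Sobolev well-posedness for monotone flows whose direction does not depend on $z$ \cite{LWY2}, and linear ill-posedness when the direction turns with $z$, that is, when there is a secondary flow \cite{LWY1}. In Gevrey class $2$ no structural condition is needed, in either dimension \cite{DG,LMY}. For the full MHD boundary layer system, which is a different asymptotic regime, we refer to \cite{LiuXY,ZW} and the references there.

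The Shercliff term $\pa_x\bff$ is a non-local diffusion in $x$. In two dimensions it removes the need for monotonicity \cite{GP}, and Li, Xu and Yang \cite{LXY} obtained global Sobolev solutions for small data. In three dimensions it provides no diffusion in $y$. The three-dimensional result of \cite{LXY} concerns the linearized system, with data analytic in $y$. The Sobolev well-posedness of the nonlinear system, even for a short time, is stated there as an open problem.

The purpose of this paper is to answer that question. The answer depends on the data, through a criterion which can be read off from the linearization of \eqref{main} around $\bu^s$. For a perturbation proportional to $e^{i(\xi x+ky)}$, the divergence $h=\nabla\cdot\ba$ solves the closed equation
\begin{equation}\label{squire}
\pa_th+ik\mathcal R_{V,\mu}h=\pa_z^2h,\qquad
\mathcal R_{V,\mu}h\df Vh-V'\int_0^zh\,dz'-i\mu(-\pa_z^2)^{-1}h,
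\end{equation}
with $V=v^s+\xi u^s/k$ and $\mu=\xi^2/k$. As $k\to+\infty$ with $\mu$ fixed, $u^s$ and the viscosity drop out, but the magnetic term remains. We show that the spectrum of $\mathcal R_{V,\mu}$ decides whether the nonlinear problem is well-posed.

\subsection{Notations}
\begin{enumerate}[(1),leftmargin=*]
\item $\norm{\cdot}$ is the $L^2$ norm in all the space variables on which a function depends. We write $H^iH^j=H^i_{x,y}(\R^2;H^j_z(\R_+))$, $\z=(1+z^2)^{1/2}$, $\Delta=\pa_x^2+\pa_y^2$ and $Z^\alpha=\pa_x^{\alpha_1}\pa_y^{\alpha_2}(z\pa_z)^{\alpha_3}$. Subscripts $x,y,z$ on functions denote derivatives. The variables dual to $(t,x,y)$ are $(\tau,\xi,k)$.

\item $K=(-\pa_z^2)^{-1}$ is the inverse of the Dirichlet Laplacian, a positive unbounded self-adjoint operator on $L^2(\R_+)$. When $\z h\in L^2$ we use the formula $Kh=\int_0^z\int_{z'}^\infty h$, even if the result is not in $L^2$. By Hardy's inequality,
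\[
\norm{K^{1/2}h}=\norm{\pa_zKh}\le2\norm{zh}.
\]
We put $A_\eps=-\pa_z^2-\pa_x^2K-\eps\Delta$.

\item $\cH$ is the space of functions that vanish at $z=0$ and satisfy $\norm{h}_\cH^2\df\norm h^2+\norm{\z h_z}^2<+\infty$. Integration by parts gives the identity, taken from \cite{LXY},
\begin{equation}\label{diss}
(A_\eps h,h)_\cH=\norm{\z h_{zz}}^2+\norm{\z h_x}^2+\eps\norm{\nabla h}_\cH^2.
\end{equation}
\end{enumerate}

\subsection{Function spaces and main results}
Since $\bff=\pa_xK\ba$, system \eqref{main} becomes
\begin{equation}\label{pert}
\pa_t\ba+\bu\cdot\nabla\ba+w\bu_z+A_0\ba=0,\qquad w=-\int_0^z\nabla\cdot\ba\,dz',\qquad \ba|_{t=0}=\ba_0.
\end{equation}

\begin{definition}
For an integer $m\ge10$, the Sobolev space $\cX^m$ consists of the fields $\ba$ with $\ba=\ba_{zz}=0$ at $z=0$ and
\[
\norm\ba_{\cX^m}\df|\ba|_m+\sum_{|\alpha|\le m-1}\sE(\nabla^\alpha\ba)<+\infty,
\]
where
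\begin{align*}
|\ba|_m&\df\sum_{|\alpha|\le m-1}\big(\norm{\z Z^\alpha\ba}+\norm{Z^\alpha(\ba,\pa_xK\ba)}_\cH\big)+\sum_{j=2,3}\norm{\pa_z^j\ba}_{H^{m-j}L^2},\\
\sE(\bh)&\df\norm\bh_\cH+\norm{\nabla\bh}+\norm{\nabla\cdot\bh}_\cH.
\end{align*}
\end{definition}

This norm is equivalent to a Hilbert norm. All the boundary conditions in \eqref{main}, including those at infinity, hold when $\ba\in\cX^m$.

By a \emph{profile} we mean a real function $V\in H^3_{\rm loc}([0,+\infty[)$ with $V(0)=0$ and $|V'|\le C\z^{-2}$. Its limit at infinity is denoted by $V_\infty$. We consider $\mathcal R_{V,\mu}$ on $L^2(\R_+)$, with domain $\Dom K$.

\begin{definition}\label{def:stable}
A profile $V$ is \emph{unstable} if, for some $\mu>0$, the operator $\mathcal R_{V,\mu}$ has an eigenvalue $c$ with $\im c>0$.

It is \emph{stable} if $V'>0$ on $[0,+\infty[$ and there are no $\mu>0$, $\im c\ge0$ and $h\ne0$ such that $\z h\in L^2$, $\mathcal R_{V,\mu}h=ch$, and
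\begin{equation}\label{rule}
\Big(\frac h{V'}\Big)'=\frac{i\mu}{V-c-i0}\Big(\frac{Kh}{V'}\Big)'\ \text{ in }\mathcal D'(]0,+\infty[),\qquad \int_0^\infty h\,dz=0\ \text{ if }c=0.
\end{equation}
\end{definition}

The first condition in \eqref{rule} follows from the eigenvalue equation unless $0<c<V_\infty$. In that case it is the classical rule for passing a critical layer \cite{Lin}. Solutions with real $c$ are called \emph{neutral modes}. If $\im c>0$, then $\z h\in L^2$ is automatic, because $\z(V_\infty-c-i\mu K)h\in L^2$. So a stable profile is not unstable.

\begin{theorem}\label{thm:well}
Let $m\ge10$, $b_2>0$ and $\ba^*\in\cX^m$, and write $(u^*,v^*)=\bu^s(0)+\ba^*$. Assume that $v^s(0,\cdot)$ and all the profiles $v^*(x,y,\cdot)$ are stable. Then there exist $T,C>0$ and a neighbourhood $\mathcal O$ of $\ba^*$ in $\cX^m$ such that, for every $\ba_0\in\mathcal O$, system \eqref{pert} has a unique solution $\ba\in L^\infty([0,T];\cX^m)$. Any two of these solutions satisfy
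\[
\forall\ t\in[0,T],\qquad\norm{\ba(t)}_{\cX^m}\le C,\qquad \sE\big(\tilde\ba(t)-\ba(t)\big)\le C\,\sE(\tilde\ba_0-\ba_0).
\]
\end{theorem}

In the opposite direction no condition on $\mathbf b$ is needed. Let $\mathcal U$ be the set of $\ba_0\in\cX^m$ such that $v|_{t=0}(x,y,\cdot)$ is unstable for at least one point $(x,y)$.

\begin{theorem}\label{thm:ill}
Let $m\ge10$.
\begin{enumerate}[\rm(i),leftmargin=*]
\item The set $\mathcal U$ is open. For all $\ba_0\in\mathcal U$ outside a meagre subset, system \eqref{pert} has no solution in $L^\infty([0,T];\cX^m)$, for any $T>0$.
\item If $\bu^s=0$, then $\mathcal U$ is dense in $\cX^m$.
\item Let $v^s(0,\cdot)$ be unstable. Then there exist $\mu,\sigma,\delta>0$ with the following property. If $k\ge1/\delta$, $|\xi^2/k-\mu|\le\delta$ and $0<T\le\delta$, then the linearization of \eqref{pert} at $\ba=0$ has a solution $e^{i(\xi x+ky)}\ba(t,z)$ such that
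\begin{equation}\label{growth}
\norm{\ba(T)}_{L^2_z}\ge\delta k^{-1/2}e^{\sigma kT}\norm{\ba(0)}_{H^1_z}>0.
\end{equation}
\end{enumerate}
\end{theorem}

The last theorem shows that both alternatives occur, and that monotonicity does not separate them.

\begin{theorem}\label{thm:prof}
Let $V_\rho(z)=\arctan(z-\rho)+\arctan(z+\rho)$, which is strictly increasing.
\begin{enumerate}[\rm(i),leftmargin=*]
\item The profile $V_0=2\arctan z$ is stable.
\item The profile $V_\rho$ is unstable for all large $\rho$.
\item Let $V$ be a smooth profile which has a largest critical point $a>0$. If $V''(a)\ne0$ and no other critical point has the value $V(a)$, then $V$ is unstable.
\end{enumerate}
\end{theorem}

\begin{remark}
The heat evolution of $V_\rho$ satisfies the bounds in \eqref{shear}, with $b_2=2$ and no pressure force. Hence Theorem \ref{thm:well} applies in a full neighbourhood of $(u^*,2\arctan z)$, for every admissible $u^*$. The component $u^*$ may be large, may reverse, and may create the kind of secondary flow that makes the Prandtl system ill-posed \cite{LWY1}. The condition $b_2>0$ makes monotonicity an open property in $\cX^m$. We use algebraic weights because the Shercliff term does not preserve exponential decay in $z$.
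\end{remark}

\begin{remark}
Parts (i) and (ii) of Theorem \ref{thm:ill} give a negative answer to the question in \cite{LXY} when $\bu^s=0$: generic data, however small, have no solution in $\cX^m$.

Estimate \eqref{growth} rules out any bound from a tangential Gevrey class of order greater than $1$ into $L^2$, even for data analytic in $x$. So the magnetic field destroys the Gevrey $2$ theory of \cite{LMY} at the linear level. It also follows that analyticity in $y$ cannot be weakened to Gevrey regularity in \cite[Theorem 1.6]{LXY}. Indeed, small multiples of $\pa_z^3e^{-z^2/2}$ are admissible initial profiles there, and they are unstable by Theorem \ref{thm:prof}(iii).
\end{remark}

\begin{remark}
Our existence result is local in time. We also do not treat the borderline profiles which are neither stable nor unstable. Among profiles with $V'>0$, these are exactly the ones having a neutral mode but no growing mode.
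\end{remark}

\begin{remark}
Several tools are borrowed. The good unknown $\pa_z(h/v_z)$ comes from \cite{AWXY,MW}. Passing to the divergence is Squire's transformation; for this and for the treatment of the remaining component, compare \cite{LWY1}. Han-Kwan and Rousset \cite{HR} obtained Sobolev well-posedness from a Penrose condition for a singular Vlasov equation. Our compactness argument is in the spirit of the limiting absorption principle of \cite{WZZ}. The wave packets are a variant of those in \cite{CF}. The auxiliary dissipative problem in Section \ref{sec:packet} is a device from hyperbolic boundary value problems, see \cite{CG}. Section \ref{sec:ill} follows the Lax-Mizohata approach, see \cite{Me}. Finally, Drazin \cite{Dr} found that free jets and shear layers remain unstable to long waves in a parallel field of any strength. The unstable modes in Theorem \ref{thm:prof} are wall-bounded relatives of his modes and of those in \cite{DH}.
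\end{remark}

Theorems \ref{thm:well}, \ref{thm:ill} and \ref{thm:prof} are proved in Sections \ref{sec:well}, \ref{sec:ill} and \ref{sec:prof}, respectively. Three routine inequalities are postponed to Appendix \ref{app}.

The letter $C$ stands for a constant whose value may change from one occurrence to the next. It never depends on the regularization parameter $\eps\in\,]0,1]$.

\section{Proof of Theorem \ref{thm:well}}\label{sec:well}

We first state an estimate for the linearized system and deduce Theorem \ref{thm:well} from it. The remaining subsections prove that estimate.

\subsection{Existence and uniqueness for system \eqref{pert}}
We use the regularized problem
\begin{equation}\label{reg}
(\pa_t+\bu_\infty\cdot\nabla+A_\eps)\ba=-N(\ba),\qquad N(\ba)\df(\bu-\bu_\infty)\cdot\nabla\ba+w\bu_z,\qquad \ba(0)=e^{\eps\Delta}\ba_0.
\end{equation}
For functions vanishing at $z=0$, let
\[
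\norm F_{\cS^m}\df\sum_{|\alpha|\le m-1}\norm{\z Z^\alpha F}+\sum_{j=1,2}\norm{\pa_z^jF}_{H^{m-1-j}L^2},\qquad |h|_{m,\eps}\df|h|_m+\sqrt\eps\norm{\nabla h}_{\cS^m}.
\]
In Appendix \ref{app} we show that the solution of $(\pa_t+\bu_\infty\cdot\nabla+A_\eps)h=F$ on $[0,T]\subset[0,1]$ is continuous for $|\cdot|_{m,\eps}$ and satisfies
\begin{equation}\label{maxreg}
\sup_t|h|_{m,\eps}+\norm{A_\eps h}_{L^2_t\cS^m}\le C\big(|h(0)|_{m,\eps}+\norm F_{L^2_t\cS^m}\big).
\end{equation}
We also show that, for $m\ge9$, $N$ is a sum of bounded linear and bilinear maps, with
\begin{equation}\label{prod}
\norm{N(\ba)}_{\cS^m}\le C\big(1+|\ba|_m+\norm\ba_{H^mL^2}\big)^2.
\end{equation}
Thus only the highest tangential derivatives require work.

Let $\bu=\bu^s+\ba$ be any field on $[0,T]$, not necessarily a solution, such that
\begin{equation}\label{hyp}
\sup_t\big(|\ba|_m+\norm{\pa_t\ba}_{H^2H^1}\big)+\norm{\pa_t\ba}_{L^2_t\cS^{m-1}}\le\Lambda,\qquad\norm{v-v^*}_{L^\infty}\le\delta.
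\end{equation}
With $w$ as in \eqref{pert}, define
\[
D=\pa_t+\bu\cdot\nabla+w\pa_z,\qquad \mathcal P_\eps\bh=(D+A_\eps)\bh-\bu_z\int_0^z\nabla\cdot\bh\,dz'.
\]
The dissipation is measured by
\begin{align*}
\norm h_\cV&\df\norm h_\cH+\norm{\z h_{zz}}+\norm{\z h_x}+\sqrt\eps\norm{\nabla h}_\cH,\\
\sD(\bh)&\df\sE(\bh)+\norm\bh_\cV+\norm{\nabla\cdot\bh}_\cV+\norm{A_\eps^{1/2}\nabla\bh}.
\end{align*}
We call $\bh$ \emph{regular} if $\bh$, $\pa_t\bh$, $\bh_{zz}$ and $\pa_xK\bh$ belong to $L^\infty_t\cH$, together with their tangential derivatives of order at most three.

\begin{theorem}[\emph{A priori} estimate]\label{thm:apriori}
Under the assumptions of Theorem \ref{thm:well}, for every $\Lambda$ there exist $\delta,C_\Lambda>0$, independent of $T\le1$ and $\eps$, such that \eqref{hyp} implies
\begin{equation}\label{apriori}
\sup_{[0,T]}\sE(\bh)+\norm{\sD(\bh)}_{L^2_t}\le C_\Lambda\Big(\sE(\bh(0))+\int_0^T\big(\sE(\mathcal P_\eps\bh)+\sD(\bh)\big)dt\Big)
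\end{equation}
for all regular $\bh$. The same estimate holds on every subinterval of $[0,T]$.
\end{theorem}

Letting $\eps\to0$ with $\bh$ fixed, we see that \eqref{apriori} also holds for $\eps=0$.

\begin{proof}[Proof of Theorem \ref{thm:well}]
\textit{Step 1 (Regularized solutions).} For fixed $\eps$, the norm $|\ba|_{m,\eps}$ controls $\norm\ba_{H^mL^2}$. By \eqref{maxreg}, \eqref{prod} and Picard iteration, \eqref{reg} has a local solution, which continues as long as $\norm\ba_{\cX^m}$ stays bounded. The solution map is smooth and commutes with tangential translations, and $e^{\eps\Delta}\ba_0$ is smooth in $(x,y)$. Hence all tangential derivatives of $\ba$ are continuous in time for $|\cdot|_{m,\eps}$. In particular they are regular, and $\norm{\ba(t)}_{\cX^m}$ is continuous.

\textit{Step 2 (Uniform bounds).} Let $B_0=1+\norm{\ba^*}_{\cX^m}$ and $\norm{\ba_0}_{\cX^m}\le B_0$. Suppose that $\norm\ba_{\cX^m}\le B$ on $[0,T]$. If $T$ is small in terms of $B$, then $\norm{N(\ba)}_{L^2_t\cS^m}\le1$. Now \eqref{maxreg}, the equation, and \eqref{prod} with $m-1$ in place of $m$ give the first bound in \eqref{hyp}, with $\Lambda$ depending on $B_0$ but not on $B$. The second bound holds when $T$, $\eps$ and $\mathcal O$ are small, because
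\[
\norm{v-v^*}_{L^\infty}\le C\big(\Lambda T+\eps B_0+\norm{\ba_0-\ba^*}_{\cX^m}\big).
\]
Differentiating \eqref{reg}, we obtain (see Appendix \ref{app})
\begin{equation}\label{comm}
\sum_{|\alpha|\le m-1}\sE(\mathcal P_\eps\nabla^\alpha\ba)\le C|\ba|_m\sum_{|\alpha|\le m-1}\sD(\nabla^\alpha\ba).
\end{equation}
Apply \eqref{apriori} to $\nabla^\alpha\ba$ and sum over $|\alpha|\le m-1$. Since $\norm\sD_{L^1_t}\le T^{1/2}\norm\sD_{L^2_t}$, the time integral is absorbed for small $T$. Therefore $\norm\ba_{\cX^m}\le\Lambda+2C_\Lambda B_0$. We choose $B$ to be twice this number. By continuity, the bound holds on an interval independent of $\eps$ and of $\ba_0\in\mathcal O$.

As $\eps\to0$, a subsequence converges weakly-$*$ in $L^\infty_t\cX^m$, and locally uniformly together with its first tangential derivatives. The limit solves \eqref{pert} and satisfies \eqref{hyp}.

\textit{Step 3 (Uniqueness and Lipschitz dependence).} Let $\tilde\ba\in L^\infty_t\cX^m$ be another solution. By the equation, $\bh=\tilde\ba-\ba$ is regular, and
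\[
\mathcal P_0\bh=-\bh\cdot\nabla\tilde\ba-(\tilde w-w)\bh_z.
\]
We regard $\nabla\tilde\ba$ and $\tilde w-w$ as coefficients. Then $\sE(\mathcal P_0\bh)\le C\sD(\bh)$; the highest derivative that occurs is $\z\nabla\cdot\bh_{zz}$. Applying \eqref{apriori} on finitely many short intervals gives $\sE(\bh(t))\le C\sE(\bh(0))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:apriori}: reduction to a scalar equation}
In the rest of this section, constants may depend on $\Lambda$, $\ba^*$ and $\bu^s$. We extend $\bu$ to $t\in\R$, keeping it constant in time for $t\le0$ and for $t\ge T$.

Recall that $\ba_x=-\bff_{zz}$, and that $z^{1/2}|g(z)|\le C\norm{(g,zg')}$. By \eqref{hyp} and the Sobolev inequality, for $|\alpha|\le2$, $j\le4$ and all $(t,x,y,z)$,
\begin{equation}\label{coef}
\begin{aligned}
&\norm{\nabla^\alpha\ba}_{H^3_z}+|\nabla^\alpha w|+z^{\frac32+j}|\pa_z^j\nabla^\alpha\ba|+z^{\frac52+j}|\pa_z^j\ba_x|\le C,\\
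&\norm{\pa_t\ba}_{H^2_z}+\sum_{i\le2}z^{\frac32+i}|\pa_z^i\pa_t\ba|\le\gamma(t),\qquad\norm\gamma_{L^1(\R)}+\norm\gamma_{L^2(\R)}\le C.
\end{aligned}
\end{equation}
The set $\mathcal K=\{v^*(x,y,\cdot)\}\cup\{v^s(0,\cdot)\}$ of stable profiles is compact in $L^\infty$ and in $C^2_{\rm loc}$. Hence, for small $\delta$,
\begin{equation}\label{mono}
C^{-1}\z^{-2}\le v_z\le C\z^{-2}.
\end{equation}
For large $z$ this follows from $b_2>0$ and \eqref{coef}. On bounded intervals it follows from \eqref{hyp} by interpolation.

Consider the scalar operator
\[
\cL h\df(D+A_\eps)h-v_z\int_0^zh_y\,dz'.
\]

\begin{proposition}\label{prop:scalar}
If $\delta$ is small enough, then every $h\in C([0,T];\cH)\cap L^2_t\cV$ with $\cL h\in L^2_t\cH$ satisfies
\[
\norm h_{L^\infty_t\cH}+\norm h_{L^2_t\cV}\le C\big(\norm{h(0)}_\cH+\norm{\cL h}_{L^1_t\cH}\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
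Let $\mathcal I$ be the bracket on the right of \eqref{apriori}. Put $\bF=\mathcal P_\eps\bh$, $\chi=\nabla\cdot\bh$ and $\psi=\int_0^z\chi$. Taking the divergence gives
\begin{equation}\label{div}
\cL\chi=\nabla\cdot\bF-\bu_x\cdot\nabla h_1-\bu_y\cdot\nabla h_2-\nabla w\cdot\bh_z+u_z\psi_x+\psi\,\nabla\cdot\bu_z.
\end{equation}
By \eqref{coef} and Hardy's inequality, the right side is bounded in $\cH$ by $C(\sE(\bF)+\sD(\bh))$. The same is true of the right side of
\[
(\pa_t+\bu_\infty\cdot\nabla+A_\eps)\bh=\bF-(\bu-\bu_\infty)\cdot\nabla\bh-w\bh_z+\bu_z\psi.
\]
So Proposition \ref{prop:scalar} and \eqref{diss} bound $\chi$ and $\bh$ by $C\mathcal I$ in $L^\infty_t\cH\cap L^2_t\cV$.

It remains to prove, for each component $g$ of $\nabla\bh$, that
\begin{equation}\label{l2}
\sup_t\norm g+\norm{A_\eps^{1/2}g}_{L^2_tL^2}\le C\mathcal I.
\end{equation}
We have
\[
(D+A_\eps)\bh_x=\bu_z\psi_x+\bF',\qquad(D+A_\eps)\bh_y=\bu_z\psi_y+\bF'',
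\]
where $\bF'$ and $\bF''$ are bounded by $C\mathcal I$ in $L^1_tL^2$. Since $\norm{\bu_z\psi_x}\le C\norm{\chi_x}$, the $L^2$ energy estimate gives \eqref{l2} for $\bh_x$. It then holds for $g=\pa_yh_2=\chi-\pa_xh_1$ as well.

For the last component, put $r=u_z/v_z$ and $e=\pa_yh_1-rg$. The terms containing $\psi_y$ cancel, and
\[
(D+A_\eps)e=F_1''-rF_2''-(Dr)g+rA_\eps g-A_\eps(rg).
\]
By \eqref{coef} and \eqref{mono}, we have $|Dr|\le C(1+\gamma)$ and $|r|+|r_y|+\z|(r_x,r_z)|\le C$. By Hardy's inequality, multiplication by $r$ is bounded on $\dot H^1_0(\R_+)$. By duality it is bounded for the norm $\norm{K^{1/2}\cdot}$. Moreover $\norm{K^{1/2}(r_x\phi)}\le2\norm{zr_x\phi}$. Hence
\[
\norm{A_\eps^{1/2}(r\phi)}\le C\big(\norm{A_\eps^{1/2}\phi}+\norm\phi\big).
\]
The $L^2$ energy estimate for $e$, together with \eqref{l2} for $g$, now gives \eqref{l2} for $e$, and thus for $\pa_yh_1$. The argument applies unchanged on subintervals.
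\end{proof}

\subsection{An energy inequality for the scalar equation}\label{sec:energy}
To a function $h\in\cV$ we associate
\[
n=1/v_z,\qquad p=nh,\qquad q=p_z,\qquad f=Kh_x,\qquad\beta=nf.
\]
By \eqref{coef}, \eqref{mono} and Hardy's inequality,
\begin{equation}\label{equiv}
\begin{gathered}
\norm h_*\df\norm{\z^{-1}q}\asymp\norm h_\cH,\qquad \norm{\z^{-1}(q,q_z,p_x,\sqrt\eps\nabla q)}\asymp\norm h_\cV,\\
\norm{\z^{-1}\beta_{zz}}+\norm{\z^{-2}\beta_z}\le C\norm{\z h_x}.
\end{gathered}
\end{equation}

Let $\cL h=F$ with $F|_{z=0}=0$. Let $\varphi\in H^1(\R_+)$ vanish for large $z$, but not necessarily at $z=0$. We multiply the equation by $-n\varphi_z$ and integrate by parts in every term except $nh_{zz}$. All these terms vanish at $z=0$. The derivative loss cancels, because
\[
\pa_z\Big(vp_y-\int_0^zh_y\,dz'\Big)=vq_y-v_{yz}p.
\]
We find, in the sense of distributions in $(t,x,y)$,
\begin{equation}\label{weak}
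\int\big(\pa_tq+\nabla\cdot(\bu q)-\eps\Delta q\big)\varphi+q_z\varphi_z\,dz=\int\big(\beta_{xz}+(nF)_z+e_0\big)\varphi+e_1\varphi_z\,dz,
\end{equation}
where
\begin{align*}
e_0&=-wq_z-2w_zq-u_zp_x+v_{yz}p-\pa_z\big[n_xf+n(Dv_z-\eps\Delta v_z)p-2\eps n\nabla v_z\cdot\nabla p\big],\\
e_1&=-2nv_{zz}q-nv_{zzz}p.
\end{align*}
The bounds \eqref{coef}, which give in particular $|n_x|+\z|n_{xz}|\le C\z^{1/2}$, yield
\begin{equation}\label{errors}
\norm{\z^{-1}e_0}\le C\big(\norm h_\cV+\gamma(t)\norm h_\cH\big),\qquad\norm{\z^{-1}e_1}\le C\norm h_\cH.
\end{equation}

The price of this cancellation is that the Shercliff term need not be dissipative for $\norm\cdot_*$. For a profile $V$ with $n=1/V'$, it produces the quadratic form
\begin{equation}\label{form}
Q_V(G)\df\int_0^\infty nG''\big(\z^{-2}(nG)'\big)'dz,
\end{equation}
defined for real $G$ with $G(0)=0$ and $G',\z G''\in L^2$. The next lemma shows that this form is positive up to finitely many averages taken away from the wall.

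\begin{lemma}[Estimate on the Shercliff term]\label{lem:garding}
There exist $C$ and real functions $\theta_1,\dots,\theta_{i_0}\in C_c^\infty(]0,+\infty[)$ such that, for all profiles $V=v(t,x,y,\cdot)$ allowed by \eqref{coef} and \eqref{mono},
\[
Q_V(G)\ge C^{-1}\norm{\z G''}^2-C\sum_{i\le i_0}\Big|\int nG''\theta_i'\,dz\Big|^2.
\]
\end{lemma}

\begin{proof}
Expanding \eqref{form} and using $\int2(zG'-G)G''=\norm{G'}^2$, we obtain
\begin{equation}\label{expand}
Q_V(G)=\norm{n\z^{-1}G''}^2+b_2^{-2}\norm{G'}^2+\int(\alpha_1G'+\alpha_0G)G''dz,
\end{equation}
where
\[
\alpha_1=(n^2\z^{-2})'-2b_2^{-2}z,\qquad\alpha_0=n(\z^{-2}n')'+2b_2^{-2}.
\]
By \eqref{shear} and \eqref{coef}, $|\alpha_1|\le C\z^{1/2}$, $\norm{\alpha_0}_{L^2(0,1)}\le C$, and $|\alpha_0|\le Cz^{-1/2}$ for $z\ge1$.

Take a dense sequence $(\theta_i)$ of test functions. If the lemma fails, there are $V_j$ and $G_j$ with $\norm{\z G_j''}=1$ and
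\[
Q_{V_j}(G_j)+j\sum_{i\le j}\Big|\int n_jG_j''\theta_i'\,dz\Big|^2\le\frac1j.
\]
Along a subsequence, $\z G_j''\rightharpoonup\z G''$, and $V_j\to V$ in $C^2_{\rm loc}([0,+\infty[)\cap C^3_{\rm loc}(]0,+\infty[)$. The function $\z^{-1}(\alpha_1G'+\alpha_0G)$ converges strongly in $L^2$ along this subsequence. Indeed, it converges on compact subsets of $]0,+\infty[$, its tail at infinity is uniformly small, and $|G_j|\le Cz$ near $0$. So \eqref{expand} gives $Q_V(G)\le0$.

Since $Q_{V_j}(G_j)$ is bounded, all the averages tend to zero. Hence $nG''$ is a constant, say $-a$. Then $G'=a(V_\infty-V)$, and \eqref{form} gives $Q_V(G)=a^2V_\infty/V'(0)$. Therefore $G=0$. But then \eqref{expand} gives $Q_{V_j}(G_j)\ge C^{-1}+o(1)$, a contradiction.
\end{proof}

Put $J_\theta h=\int q\theta\,dz$ and $J_i=J_{\theta_i}$. Since $J_\theta h=-\int p\theta'dz$, we have $\norm{\pa_xJ_\theta h}\le C\norm h_\cV$.

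By truncation at large $z$, \eqref{weak} extends to the test functions $\varphi=\z^{-2}\tilde q$ with $\tilde h\in\cV$. After integration in $(x,y)$, the term $\int\beta_{xz}\varphi$ is to be read as $\int(\z^{-2}\beta_z)_z\tilde p_x$. For $\tilde h=h$ we have $p_x=-nf_{zz}+n_xh$, so this term equals
\[
-\iint Q_v(f)\,dxdy+O\big(\norm h_\cV\norm h_\cH\big).
\]
Combining \eqref{equiv}, \eqref{errors} and Lemma \ref{lem:garding}, we arrive at
\begin{equation}\label{energy}
\frac12\frac d{dt}\norm h_*^2+C^{-1}\norm h_\cV^2\le C(1+\gamma)\norm h_*^2+C_1\sum_{i\le i_0}\norm{\pa_xJ_ih}^2+(\cL h,h)_*.
\end{equation}
The sum on the right is of the same order as the dissipation, and $C_1$ is not small. We shall control it by the stability assumption.

\subsection{Estimates with frozen coefficients}
In this subsection, functions depend on $z$ only and are complex valued.

\begin{lemma}[Estimate on the critical layer]\label{lem:layer}
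Let $I=\,]0,R[$, and let $V\in C^2(\bar I)$ be real with $V'>0$. Let $\im c\ge0$ and let $\ell>0$ be small. Suppose that $q\in H^1(I)$ satisfies
\[
\forall\ \varphi\in H^1_0(I),\qquad\int_Ii(V-c)q\varphi+\ell^3q'\varphi'=\int_I(S+\ell^{1/2}E_0)\varphi+\ell^{3/2}E_1\varphi'.
\]
Put
\[
E=\norm{(E_0,E_1)},\qquad M=\ell^{3/2}\norm{q'}+\norm S_{C^{1/4}}+E,\qquad\Phi=\frac1{i(V-c)+\ell}.
\]
Then, for $\theta\in C^2(\bar I)$,
\begin{equation}\label{layer1}
\Big|\int_Iq\theta-\int_IS\theta\Phi\Big|\le CM.
\end{equation}
If $\theta$ has compact support in $I$, then
\begin{equation}\label{layer2}
\Big|\int_Iq\theta-\int_IS\theta\Phi\Big|\le C(E+\ell^{1/4}M),\qquad\Big|\int_Iq\theta\Big|\le CM.
\end{equation}
The constants depend only on $R$, $\theta$, and bounds for $|c|$, $\norm V_{C^2}$ and $1/V'$.
\end{lemma}

\begin{proof}
Let $d=|V-c|+\ell$ and $\sigma=\min\{1,z/\ell,(R-z)/\ell\}$. Note that $\norm{d^{-j}}\le C\ell^{1/2-j}$ for $j\ge1$. The test function $\varphi=\sigma d^{-2}\,\overline{i(V-c)q}$ gives
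\[
\int_I\sigma d^{-2}|V-c|^2|q|^2\le CM\big(\ell^{-1/2}\norm q+\ell^{-1}M\big).
\]
The weight on the left is at least $1/4$ outside three intervals of length $O(\ell)$. On these intervals we use Poincar\'e's inequality, at the cost of $C\ell^2\norm{q'}^2$. It follows that
\begin{equation}\label{hypo}
\norm q\le C\ell^{-1/2}M.
\end{equation}

Next take $\varphi=\sigma\theta\Phi$. It satisfies
\begin{equation}\label{test}
\norm\varphi\le C\ell^{-1/2},\qquad\norm{\varphi'}\le C\ell^{-3/2},
\end{equation}
as well as $\norm{i(V-c)\varphi-\theta}\le C\ell^{1/2}$ and $\norm{\varphi-\theta\Phi}_{L^1}\le C$. With \eqref{hypo}, this proves \eqref{layer1}.

For \eqref{layer2} we use the sign of the viscosity. Let $z_c\in\bar I$ minimize $|V-c|$, so that $|z-z_c|\le Cd$. Put $a=V'(z_c)^2$ and
\[
\Psi(s)=\int_0^\infty e^{-isr-a\ell^3r^3/3}dr,\qquad\im s\le0.
\]
Then $is\Psi-a\ell^3\Psi''=1$. Integration by parts gives
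\[
|\Psi^{(j)}(s)|\le\frac C{(|s|+\ell)^{1+j}},\qquad\Big|\Psi(s)-\frac1{is+\ell}\Big|\le\frac{C\ell}{(|s|+\ell)^2}.
\]
Hence $\varphi=\theta\,\Psi(V-c)$ satisfies \eqref{test} and $i(V-c)\varphi-\ell^3\varphi''=\theta+O(\ell^3d^{-2})$. By \eqref{hypo},
\[
\int_Iq\theta=\int_IS\theta\,\Psi(V-c)+O(E+\ell M).
\]
In the variable $V$, the function $S\theta/V'$ extends by zero to a $C^{1/4}$ function on $\R$. By Cauchy's theorem, $\Psi(s)-(is+\ell)^{-1}$ has zero integral on every horizontal line in $\im s\le0$. Subtracting the value of $S\theta/V'$ at $V=\re c$, we see that replacing $\Psi(V-c)$ by $\Phi$ costs $O(\ell^{1/4}M)$. This is the first bound in \eqref{layer2}. The second follows from the classical bound for Cauchy integrals,
\begin{equation}\label{cauchy}
\Big|\int_Ig\Phi\Big|\le C\norm g_{C^{1/4}}\quad\text{if }g(0)=g(R)=0.\qedhere
\end{equation}
\end{proof}

\begin{lemma}[Estimate near stable profiles]\label{lem:frozen}
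Let $\theta\in C_c^\infty(]0,+\infty[)$ and $\vartheta>0$. There exists $R\ge1$ with the following property.

Let $(U,V)=\bu(t,x,y,\cdot)$, where $\bu$ satisfies \eqref{hyp} with $\delta\le1/R$. Let $\re\lambda\ge0$, $|\xi|\ge R$ and $k\in\R$, and put $\Gamma=|\lambda|+\xi^2+|k|$ and $I=\,]0,R[$. Let $p,\beta\in H^2_{\rm loc}([0,+\infty[)$ vanish at $0$, and suppose that $q=p'$ satisfies
\begin{equation}\label{frozen}
\int_I(\lambda+i\xi U+ikV)q\varphi+q'\varphi'=\int_I\big(i\xi\beta'+\Gamma^{1/2}S+\Gamma^{1/3}E_0\big)\varphi+E_1\varphi'
\end{equation}
for all $\varphi\in H^1(I)$ with $\varphi(R)=0$. Put $\iota=1$ if $|k|\le R\xi^2$, and $\iota=0$ otherwise. Then
\[
\Big|\xi\int q\theta\,dz\Big|\le\vartheta\,\mathsf N+R\,\mathsf R,
\]
where
\begin{align*}
\mathsf N&=\norm{\z^{-1}(q',\beta'',\iota\xi p)}_{L^2(\R_+)}+\norm{\z^{-2}\beta'}_{L^2(\R_+)},\\
\mathsf R&=\norm S_{C^{1/4}(I)}+\norm{(E_0,E_1)}_{L^2(I)}+\iota\norm{(V'\beta)''+i\xi V'p}_{H^{-2}(I)}.
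\end{align*}
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $R_j\to+\infty$. We normalize them so that $\xi_j\int q_j\theta=1$. Then $\mathsf N_j\le1/\vartheta$ and $\mathsf R_j\to0$. After complex conjugation we may assume $k_j\ge0$. Along a subsequence, $V_j\to V\in\mathcal K$ in $C^2_{\rm loc}$, $\beta_j\rightharpoonup\beta$ in $H^2_{\rm loc}$, and
\[
\Gamma_j^{-1}(\lambda_j,\xi_j^2,k_j)\to(\lambda_\infty,\mu_\infty,k_\infty)\ne0.
\]

\textit{Step 1 (We have $\mu_\infty>0$).} Suppose that $\mu_\infty=k_\infty=0$. Then $\varphi=\xi_j\theta/(\lambda_j+i\xi_jU_j+ik_jV_j)$ is $O(|\xi_j|/\Gamma_j)$ in $H^1$. So \eqref{frozen} gives $\xi_j\int q_j\theta\to0$, which is impossible.

Whenever $k_\infty>0$, we may multiply \eqref{frozen} by $\xi_j/k_j$ and apply Lemma \ref{lem:layer} to $\xi_jq_j$, on any fixed interval. The profile in that lemma is $V_j+\xi_jU_j/k_j$, which tends to $V$ in $C^2_{\rm loc}$. With $\mu_j=\xi_j^2/k_j$, the other quantities in that lemma are
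\begin{equation}\label{apply}
\ell=k_j^{-1/3},\quad c_j=i\lambda_j/k_j,\quad S=i\mu_j\beta_j'+o(1)\ \text{in }C^{1/4},\quad E=o(1),\quad M=O(\mu_j^{1/2}).
\end{equation}
If $\mu_\infty=0$, then \eqref{layer2} again gives $\xi_j\int q_j\theta\to0$. Hence $\mu_\infty>0$ in all cases, and $\iota_j=1$ for large $j$.

\textit{Step 2 (The limit equation).} We may now assume that $\z^{-1}\xi_jp_j\rightharpoonup\z^{-1}P$ in $L^2$. Put $h=V'P$. Then $\z h\in L^2$, and $h\ne0$ because $\int P\theta'=-1$. Moreover $(V'\beta)''=-ih$, $\beta(0)=0$ and $(V'\beta)'\in L^2$. Thus $V'\beta=iKh$.

Multiply \eqref{frozen} by $\xi_j/\Gamma_j$, integrate by parts using $p_j(0)=\beta_j(0)=0$, and pass to the limit. Since $\varphi(0)$ is free, $\varphi'$ is an arbitrary test function. We obtain
\[
(\lambda_\infty+ik_\infty V)h-ik_\infty V'\int_0^zh\,dz'+\mu_\infty Kh=0.
\]
As $K$ has no eigenvalue, $k_\infty>0$. Therefore $\mathcal R_{V,\mu}h=ch$, with $\mu=\lim\mu_j>0$ and $c=\lim c_j$, so that $\im c\ge0$.

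\textit{Step 3 (The conditions \eqref{rule}).} Since $\beta_j'\to\beta'$ in $C^{1/4}_{\rm loc}$, \eqref{layer2} and \eqref{apply} give $P'=\mu\beta'/(V-c-i0)$. This is the first condition.

Suppose that $c=0$. Apply \eqref{layer1} with a cutoff $\tilde\theta$ which equals $1$ near $z=0$ and vanishes near the other end of the interval. The integrals $\xi_j\int q_j\tilde\theta=-\int\xi_jp_j\tilde\theta'$ are bounded. By \eqref{cauchy}, so is $\int(S-S(0))\tilde\theta\Phi$. Hence $S(0)\int\tilde\theta\Phi$ is bounded. But $|\int\tilde\theta\Phi|$ diverges like $|\log(|c_j|+\ell)|$. It follows that $\beta'(0)=0$, that is, $\int_0^\infty h=0$.

We have thus contradicted the stability of $V\in\mathcal K$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:scalar}: variable coefficients}\label{sec:packet}
For $h$ defined for all $t\in\R$, put $\cN(h)=\norm h_{L^\infty_t\cH}+\norm h_{L^2_t\cV}$. For $L\ge0$, put $\omega(t)=L+\max\{t,0\}$.

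\begin{lemma}[Estimate on the averages]\label{lem:packet}
Let $\theta\in C_c^\infty(]0,+\infty[)$ and $\vartheta>0$. If $\delta$ is small enough, there exists $C_\vartheta$, independent of $L$ and $\eps$, with the following property. Suppose that $\cN(h)<+\infty$, $\omega h\in L^2_t\cH$, and $(\cL+\omega)h=v_zY_x$ for $t\in\R$, where $Y|_{z=0}=0$. Then
\[
\norm{\pa_xJ_\theta h}_{L^2(\R^3)}\le\vartheta\cN(h)+C_\vartheta\big(\norm h_{L^2_t\cH}+\norm{Y_z}_{L^2(\R^3;H^1_z)}\big).
\]
\end{lemma}

\begin{proof}
\textit{Step 1 (Wave packets).} Write $X=(t,x,y)$ and $\Xi=(\tau,\xi,k)$. Fix a non-zero radial Schwartz function $\phi$ on $\R^3$ whose Fourier transform is supported in $|\Xi|\le1/2$. Let $0<\nu\le1/2$. Let $\varkappa=\varkappa(k)$ be the smallest of the numbers $2^j\nu^{-4}$, $j\ge0$, that exceeds $|k|$. We call the sets on which $\varkappa$ is constant \emph{blocks}. Put $\varrho=\nu\varkappa^{1/2}$, so that $\nu^{-1}\le\varrho\le\varkappa/8$, and define
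\[
Wg(X,\Xi)=\varrho^{3/2}\int g(X')\,\phi\big(\varrho(X'-X)\big)e^{-i\Xi\cdot X'}dX'.
\]
For $j\in\{t,x,y\}$, let $W_j$ and $W_{jj}$ be the transforms with windows $\pa_j\phi$ and $\pa_j^2\phi$. Then
\begin{equation}\label{Wder}
W\pa_jg=i\Xi_jWg-\varrho W_jg.
\end{equation}

In this step, norms are taken in $L^2(dX)$ or $L^2(dXd\Xi)$, and $g$ may take values in a Hilbert space. By Plancherel's theorem, $\int|Wg|^2dX$ is a constant multiple of
\[
\int|\hat g(\Xi')|^2\varrho^{-3}\big|\hat\phi\big((\Xi-\Xi')/\varrho\big)\big|^2d\Xi'.
\]
Only $|\Xi-\Xi'|\le\varrho/2$ contributes. Integrating in $\Xi$, we obtain, uniformly in $\nu$,
\begin{equation}\label{Wbound}
\norm{Wg}\le C\norm g,\qquad\norm{1_{|\xi|\ge\varrho}\,\xi Wg}\le C\norm{g_x},\qquad\norm{\varrho Wg}\le C\big(\nu^{-1}\norm g+\norm{g_y}\big).
\end{equation}
The same bounds hold for $W_j$ and $W_{jj}$. Also, at least a quarter of the ball $|\Xi-\Xi'|\le\varrho(k')/2$ lies in the block of $\Xi'$ and satisfies $|\xi|\ge|\xi'|$. Hence
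\begin{equation}\label{Wlower}
\norm{g_x}\le C\norm{\xi Wg}.
\end{equation}

Let $a(X)$ be a Lipschitz function with values in the bounded operators between two Hilbert spaces. Put $[W,a]g=W(ag)-a(X)Wg$. We claim that
\begin{equation}\label{Wcomm}
\norm{\varrho[W,a]g}\le C\norm{\nabla_Xa}_{L^\infty}\norm g.
\end{equation}
For each block, let $P_\varkappa$ be a Littlewood-Paley multiplier in $y$ which equals $1$ for $\varkappa/4\le|k|\le2\varkappa$; for the first block, we take it equal to $1$ for $|k|\le2\varkappa$. On this block $W=WP_\varkappa$, so that
\[
[W,a]g=[W,a]P_\varkappa g+W[P_\varkappa,a]g.
\]
Since $\varrho$ is constant on the block, Plancherel's theorem in $\Xi$ bounds the first term by $C\varrho^{-1}\norm{\nabla_Xa}_{L^\infty}\norm{P_\varkappa g}$. The second is bounded by $C\varkappa^{-1}\norm{\nabla_Xa}_{L^\infty}\norm g$. Multiplying by $\varrho$ and summing the squares over the blocks proves \eqref{Wcomm}.

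\textit{Step 2 (The transformed equations).} Let $R$ be given by Lemma \ref{lem:frozen}, for $\theta$ and a number $\vartheta'$ to be chosen. Assume $\delta\le1/R$ and $2R\nu^2\le1$. We work in the region $|\xi|\ge\nu^{-2}$, with
\[
\lambda=i\tau+\omega(t)+\eps(\xi^2+k^2),\qquad(U,V)=\bu(X,\cdot).
\]
In this region
\begin{equation}\label{sizes}
\Gamma\ge\nu^{-4},\qquad\varrho\le2\nu\Gamma^{1/2},\qquad\sqrt\eps\varrho\le2\Gamma^{1/4},\qquad\iota\varrho\le\nu\sqrt{2R}\,|\xi|.
\end{equation}
Apply $W$ to \eqref{weak}, with $F=v_zY_x-\omega h$, and use \eqref{Wder}. We find that $(Wp,W\beta)$ satisfies \eqref{frozen}, with $E_1=We_1$ and
\begin{align*}
\Gamma^{1/2}S&=\varrho\big(W_tq+W_x(uq)+W_y(vq)\big)-[W,\omega]q-i\xi[W,u]q-ik[W,v]q\\
&\quad-\varrho W_x\beta_z+(i\xi W-\varrho W_x)Y_z,\\
\Gamma^{1/3}E_0&=We_0-\eps\sum_{j=x,y}\big(2\varrho W_j\pa_jq+\varrho^2W_{jj}q\big).
\end{align*}
From $(v_z\beta)_{zz}+(v_zp)_x=0$ we also obtain
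\begin{equation}\label{magn}
(V'W\beta)''+i\xi V'Wp=-([W,v_z]\beta)''-[W,v_z]p_x+\varrho V'W_xp-W(v_{xz}p).
\end{equation}

\textit{Step 3 (Estimate of the errors).} Write $\cN=\cN(h)$ and $\cN_0=\norm h_{L^2_t\cH}$. We take $L^2(dXd\Xi)$ norms over the region $|\xi|\ge\nu^{-2}$.

By \eqref{hyp}, $\bu$ is Lipschitz in $X$ with values in $H^1(I)$. Functions in $H^1(I)$ are multipliers of $H^{3/4}(I)\subset C^{1/4}(I)$. By interpolation, the norm of $q$ in $L^2(\R^3;H^{3/4}(I))$ is at most $C_R\cN_0^{1/4}\cN^{3/4}$. Therefore \eqref{Wbound}, \eqref{Wcomm} and \eqref{sizes} give
\[
\norm S_{L^2C^{1/4}}\le C_R\big(\nu^{-1}\cN_0^{1/4}\cN^{3/4}+\nu\cN+\norm{Y_z}_{L^2H^1}\big).
\]
By \eqref{errors}, the bound $\norm\gamma_{L^2}\le C$, and $\Gamma^{1/4-1/3}\le\nu^{1/3}$,
\[
\norm{(E_0,E_1)}_{L^2L^2(I)}\le C_R\big(\nu^{1/3}\cN+\nu^{-1}\cN_0\big).
\]
Finally, $v_z$ is Lipschitz in $X$ with values in $L^2(I)$, hence as an operator from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$. Since $\varrho^{-1}\le\nu$, both commutators in \eqref{magn} are bounded in $L^2H^{-2}(I)$ by $C_R\nu\cN$. Where $\iota=1$, the third term has the same bound, by \eqref{sizes} and \eqref{Wbound}. The last term is bounded by $C_R\cN_0$. With Young's inequality, we conclude that
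\[
\norm{\mathsf R}_{L^2}\le C_R\nu^{1/3}\cN+C_{R,\nu}\big(\cN_0+\norm{Y_z}_{L^2H^1}\big).
\]

On the other hand, \eqref{equiv}, \eqref{Wbound} and \eqref{sizes} give $\norm{\mathsf N}_{L^2}\le C\cN$, with $C$ independent of $R$ and $\nu$. We now apply \eqref{Wlower} to $J_\theta h$. The region $|\xi|\le\nu^{-2}$ contributes at most $C\nu^{-2}\cN_0$, and in the other region we use Lemma \ref{lem:frozen}. This gives
\[
\norm{\pa_xJ_\theta h}_{L^2}\le\big(C\vartheta'+C_R\nu^{1/3}\big)\cN+C_{R,\nu}\big(\cN_0+\norm{Y_z}_{L^2H^1}\big).
\]
We choose first $\vartheta'$, which fixes $R$, and then $\nu$.
\end{proof}

\begin{proof}[Completing the proof of Proposition \ref{prop:scalar}]
Let $F=\cL h$ on $[0,T]$ and $F=0$ for $t>T$. Put $\mathcal I=\norm{h(0)}_\cH+\norm F_{L^1_t\cH}$. For fixed $\eps>0$, the operator $\cL-\pa_t-A_\eps$ is bounded from $\cV$ to $\cH$. By \eqref{diss} and Galerkin's method, $h$ extends to a solution of $\cL h=F$ on $[0,+\infty[$ with at most exponential growth. The rate may depend on $\eps$.

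Let $h^1$ solve the auxiliary problem
\[
\cL h^1+v_zY_x=F,\qquad Y=-C_1\sum_{i\le i_0}\pa_xJ_ih^1\int_0^z\langle z'\rangle^2\theta_i\,dz',\qquad h^1(0)=h(0).
\]
For $\tilde h\in\cV$ we have
\begin{equation}\label{damp}
(v_zY_x,\tilde h)_*=C_1\sum_{i\le i_0}(\pa_xJ_ih^1,\pa_xJ_i\tilde h)_{L^2(\R^2)}.
\end{equation}
So the new term cancels the sum in \eqref{energy}. The formulation \eqref{weak} of the auxiliary problem is therefore coercive on $\cV$, and $h^1$ exists by Galerkin's method. The difference $h^2=h-h^1$ satisfies $\cL h^2=v_zY_x$ and $h^2(0)=0$.

From now on, a tilde denotes multiplication by $e^{-Lt-t^2/2}$ and extension by zero to $t<0$. There is $L_0$ such that, for $L\ge L_0$, \eqref{energy} and Gronwall's lemma give
\[
\cN(\tilde h^1)+\norm{\tilde Y_z}_{L^2H^1}\le C\mathcal I.
\]
In the same way, \eqref{energy} and \eqref{damp} give
\[
\cN(\tilde h^2)+\sqrt L\,\norm{\tilde h^2}_{L^2_t\cH}\le C\sum_{i\le i_0}\norm{\pa_xJ_i\tilde h^2}_{L^2}+C\mathcal I.
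\]
The constants do not depend on $L$. All these quantities are finite because of the Gaussian weight in time.

Since $h^2(0)=0$, we have $(\cL+\omega)\tilde h^2=v_z\tilde Y_x$ on the whole line. Lemma \ref{lem:packet}, with $\vartheta$ small, bounds the right side of the last inequality by
\[
\tfrac12\cN(\tilde h^2)+C'\norm{\tilde h^2}_{L^2_t\cH}+C'\mathcal I,
\]
with $C'$ independent of $L$. Taking $\sqrt L\ge C'$ gives $\cN(\tilde h^2)\le2C'\mathcal I$. Restricting to $[0,T]$ proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:ill}}\label{sec:ill}

\subsection{Preliminaries: the unstable spectrum}\label{sec:spec}
For a profile $V$, put $\mathcal B_Vh=Vh-V'\int_0^zh$. By Hardy's inequality,
\begin{equation}\label{BV}
\norm{\mathcal B_V}_{L^2\to L^2}\le\norm V_{L^\infty}+2\norm{zV'}_{L^\infty}.
\end{equation}
Write $i\mathcal R_{V,\mu}=\mathcal D+\mathcal J$, with $\mathcal D=iV+\mu K$ and $\mathcal Jh=-iV'\int_0^zh$. The operator $\mathcal D$ is maximal accretive, and $\mathcal J$ is Hilbert-Schmidt. By the analytic Fredholm theorem, the spectrum of $\mathcal R_{V,\mu}$ in $\im c>0$ consists of isolated eigenvalues of finite multiplicity. Moreover, $c$ is such an eigenvalue if and only if the transposed equation
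\begin{equation}\label{adj}
(V-c)\varphi-\int_z^\infty V'\varphi\,dz'-i\mu K\varphi=0
\end{equation}
has a non-zero solution in $\Dom K$. Isolated eigenvalues persist under small bounded perturbations. So \eqref{BV} shows that $\mathcal U$ is open.

\subsection{Proof of Theorem \ref{thm:ill}: non-existence}
Let $\Sigma_j$ be the set of data having a solution on $[0,1/j]$ whose norm in $L^\infty_t\cX^m$ is at most $j$. For these solutions, $\pa_t\ba$ is bounded in $H^2H^1$. By weak compactness, $\Sigma_j$ is closed. To prove (i), it suffices to show that no $\ba_0\in\mathcal U$ is an interior point of $\Sigma_j$.

Suppose the contrary. We may assume that $V=v|_{t=0}(0,0,\cdot)$ is unstable. Take $\mu$, $c$ and $\varphi$ as in \eqref{adj}, with $\im c>0$. As $\varphi$ is not affine, there is a real $G\in C_c^\infty(]0,+\infty[)$ with $\int G''\varphi\ne0$. Fix a non-zero real $\phi\in C_c^\infty(\R^2)$. For $k\to+\infty$, put
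\[
\phi_k=k^{1/4}\phi(k^{1/4}x,k^{1/4}y),\qquad\Theta_k=\sqrt{\mu k}\,x+ky,\qquad\ba_k=\big(0,\ k^{-m}\phi_k\cos\Theta_k\,G''(z)\big).
\]
Since $KG''=-G$, the fields $\ba_k$ are bounded in $\cX^m$. They also tend to zero uniformly. For a small fixed $\epsilon>0$, both $\ba_0$ and $\ba_0+\epsilon\ba_k$ belong to $\Sigma_j$.

Let $\ba$ be a corresponding solution for either datum, and put $h=\pa_y^{m-1}\nabla\cdot\ba$. Then $h$ is bounded in $L^\infty_t\cH$. By the identity \eqref{div} and the list of terms \eqref{terms},
\[
\pa_th+\pa_y(\mathcal B_vh)-\pa_x^2Kh-h_{zz}=F_0+\pa_xF_1,
\]
with $F_0$ and $F_1$ bounded in $L^\infty_tL^2$. All these bounds are independent of $k$.

Let $\varphi_k=e^{k^{-1}\pa_z^2}\varphi$, defined with the Dirichlet condition. Then $\varphi_k\to\varphi$ in $\Dom K$, $\varphi_k(0)=0$, and $\norm{\varphi_k'}\le Ck^{1/2}$. Define
\[
T_k(h)=\int_{\R^3_+}h\,\phi_k\,e^{-i\Theta_k}\varphi_k.
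\]
For $t\le k^{-1/2}$ and $(x,y)$ in the support of $\phi_k$, we have $v\to V$ uniformly. By interpolation and \eqref{BV}, $\mathcal B_v\to\mathcal B_V$ in norm there. Testing the equation and using \eqref{adj}, we find
\[
\frac d{dt}T_k(h)+ikc\,T_k(h)=o(k),\qquad0\le t\le k^{-1/2}.
\]
Here the terms $h_{zz}$, $F_0$, $\pa_xF_1$ and the derivatives of $\phi_k$ contribute $O(k^{3/4})$. Integrating backward from $t=k^{-1/2}$ gives
\[
|T_k(h(0))|\le Ce^{-\sqrt k\,\im c}+o(1)\to0.
\]
Subtracting the conclusions for the two data, we get $T_k(\pa_y^{m-1}\nabla\cdot\ba_k)\to0$. However, the modulus of this quantity tends to $\frac12\norm\phi^2\,|\int G''\varphi|>0$. This contradiction proves (i).

For (ii), take the Fourier transform in $(x,y)$ and the sine transform in $z$. By truncation and mollification in the norms \eqref{fourier}, the fields whose transform lies in $C_c^\infty(\R^2\times\,]0,+\infty[)$ are dense in $\cX^m$. Each of them is $\pa_z^2\mathbf G$, where $\mathbf G$ is a Schwartz function, odd in $z$. Cutting off $\mathbf G$ shows that smooth data with bounded support are dense.

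Given such a datum, choose a smooth, exponentially decaying $g(z)$ supported beyond the support of the datum. We require that $\int zg=0$, so that $Kg$ decays. We also require that $g>0$ for large $z$, and that $g$ have exactly one critical point in $\{g>0\}$, a non-degenerate maximum. Add $\epsilon\phi(x,y)g(z)$ to the second component, with $\phi(0,0)=1$. By Sard's theorem, for almost every $\epsilon$ the resulting profile at the origin satisfies the assumptions of Theorem \ref{thm:prof}(iii). This proves (ii).\qed

\subsection{Proof of Theorem \ref{thm:ill}: exponential growth}
Let $V=v^s(0,\cdot)$, and let $c$ be an eigenvalue of $\mathcal R_{V,\mu}$ with $\im c>0$. Choose $0<\sigma<\im c$ such that no eigenvalue has imaginary part $\sigma$. In the time variable $s=kt$, equation \eqref{squire} reads
\begin{equation}\label{resc}
\pa_sh+\mathcal Ah+\mathcal E(s)h=0,\qquad\mathcal A=\mathcal D_k+\mathcal J,\qquad\mathcal D_k=iV+\frac{\xi^2}kK+\frac1kK^{-1}.
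\end{equation}
By \eqref{BV}, $\norm{\mathcal E(s)}\le C\delta^{1/2}$ for $0\le s\le s_1\df kT$.

Let $\delta\to0$. For $\re\lambda>0$, the resolvent $(\lambda+\mathcal D_k)^{-1}$ converges strongly to $(\lambda+\mathcal D)^{-1}$, and it is $O(|\lambda|^{-1})$ for large $\lambda$, uniformly in $k$. Since $\mathcal J$ is compact, $1+(\lambda+\mathcal D_k)^{-1}\mathcal J$ converges in norm, locally uniformly in $\lambda$. This has two consequences for small $\delta$. First, $(\lambda+\mathcal A)^{-1}$ is uniformly bounded on the line $\re\lambda=\sigma$. Second, $-\mathcal A$ has an eigenvalue $\lambda_k$ close to $-ic$. Otherwise, by the maximum principle, the inverses of the above operators would be uniformly bounded on a small disc around $-ic$, and their limit would be invertible at $-ic$. Let $e_k$ be a normalized eigenfunction.

By Plancherel's theorem, $\pa_s+\mathcal A$ has a uniformly bounded inverse $\mathcal G$ on $e^{\sigma(s-s_1)}L^2(\R;L^2)$. Since $\norm{e^{-s\mathcal A}}\le e^{Cs}$, the operator $\mathcal G$ also maps this space boundedly into $e^{\sigma(s-s_1)}L^\infty(\R;L^2)$. By a Neumann series, we can solve
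\[
h=e^{\lambda_k(s-s_1)}e_k-\mathcal G\big(1_{[0,s_1]}\mathcal Eh\big)\quad\text{on }]-\infty,s_1],
\]
and the last term has norm at most $\frac12e^{\sigma(s-s_1)}$ at time $s$. Thus $h$ solves \eqref{resc} on $[0,s_1]$, and
\[
\norm{h(s_1)}\ge\tfrac12,\qquad\norm{h(-1)}\le2e^{-\sigma kT}.
\]
Also $h(0)=e^{-\mathcal A}h(-1)$. As $\mathcal A$ is a bounded perturbation of a self-adjoint operator dominating $-k^{-1}\pa_z^2$, we get $\norm{h(0)}_{H^1}\le Ck^{1/2}e^{-\sigma kT}$.

Finally, let $\ba$ solve
\[
\big(\pa_t+i\xi u^s+ikv^s-\pa_z^2+\xi^2K\big)\ba=\bu^s_z\int_0^zh\,dz',\qquad\ba(0)=\big(0,\ h(0)/(ik)\big).
\]
By uniqueness, $i\xi a_1+ika_2=h$. Hence $\ba$ solves the linearized system, and \eqref{growth} follows after decreasing $\delta$.\qed

\section{Proof of Theorem \ref{thm:prof}}\label{sec:prof}

Both notions in Definition \ref{def:stable} are invariant under $V(z)\mapsto a_1V(a_2z)$ with $a_1,a_2>0$. By complex conjugation, instability is also invariant under $V\mapsto-V$.

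\subsection{A stable profile}
Let $V=\arctan z$, so that $n=1+z^2$. After integration by parts, both sides of the identity
\[
Q_V(G)=\int_0^\infty n\Big(G''+\frac znG'+\frac4{3n^2}G\Big)^2+\Big(1-\frac1{3n}\Big)G'^2-\frac{16}{9n^3}G^2\,dz
\]
are equal to $\int nG''^2+(1-4/n)G'^2+8zn^{-2}GG'\,dz$. The positive function $g=z/\sqrt n$ solves $-g''=3n^{-2}g$. Hence $\int G'^2\ge3\int n^{-2}G^2$ when $G(0)=0$, and
\begin{equation}\label{pos}
Q_V(G)\ge\frac29\int_0^\infty n^{-2}G^2dz.
\end{equation}

Suppose that $(\mu,c,h)$ is as in Definition \ref{def:stable}. Put $G=Kh$ and $r=(nG)'$. For a cutoff $0\le\theta\in C_c^\infty(]0,+\infty[)$, condition \eqref{rule} gives
\[
-\re\int nh\,(\theta n^{-1}\bar r)'dz=-\mu\im\int\frac{\theta|r|^2}{n(V-c-i0)}dz\le0.
\]
Let $\theta$ increase to $1$. The error at infinity is bounded by $C\int_R^{2R}z|h|(|G'|+|G|/z)\,dz$, which tends to zero. The error at the wall is bounded by $C\epsilon^{-1}\int_0^\epsilon|hr|\,dz$, which also tends to zero. Indeed, if $c\ne0$, the eigenvalue equation shows that $h$ is continuous near $0$ with $h(0)=0$. If $c=0$, then $r\in H^1(0,1)$ and $r(0)=\int h=0$.

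In the limit, $Q_V(\re G)+Q_V(\im G)\le0$. By \eqref{pos}, $h=0$. This proves (i).\qed

\subsection{An increasing unstable profile}
For $\im c>0$ and $\mu>0$, consider the system
\begin{equation}\label{ode}
\zeta'=\frac\Pi{(V-c)^2},\qquad\Pi'=-i\mu(V-c)\zeta.
\end{equation}
At infinity, the eigenvalues of its matrix are the two square roots of $-i\mu/(V_\infty-c)$, and they are not purely imaginary. We use the standard persistence of exponential dichotomies \cite{Co}, in the following form. The decaying solutions of \eqref{ode} form a line, which depends holomorphically on $c$. If the coefficients converge boundedly almost everywhere, and uniformly near infinity, to those of another system of this kind, then the normalized decaying solutions converge, with a uniform exponential bound.

Suppose that a non-zero decaying solution satisfies
\begin{equation}\label{disp}
\int_0^\infty\zeta\,dz=0.
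\end{equation}
Then $\varphi=\zeta'$ belongs to $\Dom K$, with $K\varphi=\int_z^\infty\zeta$. The left side of \eqref{adj} vanishes at infinity, and its derivative is $\Pi'/(V-c)+i\mu\zeta=0$. So \eqref{disp} implies that $V$ is unstable.

System \eqref{ode} also makes sense for the step $V=1_{z>1}$. Let $\gamma_+^2=-i\mu/(1-c)$ and $\gamma_-^2=i\mu/c$, with $\re\gamma_\pm>0$. Then $\zeta=e^{-\gamma_+(z-1)}$ for $z>1$. For $z<1$,
\[
\zeta=\cosh\big(\gamma_-(1-z)\big)+\varpi(c)\sinh\big(\gamma_-(1-z)\big),\qquad\varpi(c)=\frac{(1-c)^2\gamma_+}{c^2\gamma_-}.
\]
The function $\varpi$ is not constant, and does not depend on $\mu$. As $\mu\to+\infty$,
\[
2\gamma_-e^{-\gamma_-}\int_0^\infty\zeta\,dz\to1+\varpi(c)
\]
locally uniformly. At $c=e^{i\pi/6}/\sqrt3$ we have $1-c=\bar c$ and $\gamma_+/\gamma_-=e^{-i\pi/3}$, so $\varpi(c)=-1$. By Hurwitz's theorem, \eqref{disp} has an isolated root with $\im c>0$ for some large $\mu$, which we fix.

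As $\rho\to+\infty$, the profiles $\pi^{-1}V_\rho(\rho z)$ converge to the step, boundedly almost everywhere and uniformly on $z\ge2$. A second application of Hurwitz's theorem proves (ii).\qed

\subsection{Profiles with a critical point}
We may assume that $V''(a)>0$. Then $V'>0$ on $]a,+\infty[$, and $d=V_\infty-V(a)>0$. We look for a root of \eqref{disp} as $\mu\to0$, in a region where
\[
c=V(a)+\delta,\qquad|\delta|\asymp\mu^{2/3},\qquad\im\delta\ge\mu^2.
\]
All estimates below are uniform in this region. Put
\[
z_1=a+1,\qquad L=\log(1/\mu),\qquad\gamma=e^{-i\pi/4}\sqrt{\mu/d}.
\]

\textit{Step 1 (The outer region).} For $z\ge z_1$, we use the variable $\sqrt\mu(z-z_1)$ and the unknowns $(\zeta,\Pi/\sqrt\mu)$. System \eqref{ode} then converges to a system with constant coefficients, in which $V-c$ is replaced by $d$. So we can normalize $\zeta(z_1)=1$, and
\[
\Pi(z_1)=-\gamma d^2(1+o(1)),\qquad\big|\zeta-e^{-\gamma(z-z_1)}\big|\le o(1)\,e^{-\sqrt\mu(z-z_1)/C}.
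\]
Since $0<V_\infty-V\le C/z$, it follows that
\[
\int_{z_1}^\infty(V_\infty-V)\zeta\,dz=(1+o(1))\int_{z_1}^{1/\sqrt\mu}(V_\infty-V)\,dz,
\]
whether or not $V_\infty-V$ is integrable. We combine this with $\Pi(z_1)=i\mu\int_{z_1}^\infty(V-c)\zeta$ and with $\delta\,\Pi(z_1)/\mu=o(1)$. The result is
\begin{equation}\label{outer}
\int_{z_1}^\infty\zeta\,dz=\frac{\Pi(z_1)}{i\mu d}+\frac{1+o(1)}d\int_{z_1}^{1/\sqrt\mu}(V_\infty-V)\,dz.
\end{equation}

\textit{Step 2 (The inner region).} On $[0,z_1]$, put $r=|z-a|+\mu^{1/3}$, so that $|V-c|\le Cr^2$. If $|F|+r|F'|\le r^j$ with $0\le j\le3$, then
\begin{equation}\label{ibp}
\Big|\int_z^{z_1}\frac F{(V-c)^2}dz'\Big|\le CL\max_{[z,z_1]}r^{j-3}+\frac{C|F(z)|}{r(z)|V(z)-c|}.
\end{equation}
Indeed, where $|z-a|\le\mu^{1/3}/C$, we have $|V-c|\asymp\mu^{2/3}$, and we estimate directly. In the rest of a fixed neighbourhood of $\{V=V(a)\}$, we have $|V'|\asymp r$. There we integrate by parts once, and use $\im c\ge\mu^2$. Outside this neighbourhood the integrand is bounded.

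Let $A=\max_{[0,z_1]}|\Pi'|/r^2$. By \eqref{ode},
\[
\Pi'+i\mu(V-c)=i\mu(V-c)\int_z^{z_1}\frac{\Pi(a)+(\Pi-\Pi(a))}{(V-c)^2}dz'.
\]
We use \eqref{ibp} with $j=0$ for $\Pi(a)$, and with $j=3$ for $\Pi-\Pi(a)$. The right side is then at most $CL(|\Pi(a)|+\mu A)r^2$ on $[0,z_1]$, and at most $C\mu L(|\Pi(a)|/r+Ar^2)$ on $[a,z_1]$. The first bound gives $A\le C(\mu+L|\Pi(a)|)$. Integrating the second over $[a,z_1]$, we obtain $\Pi(a)=-\gamma d^2(1+o(1))$ and
\begin{equation}\label{Pi}
\Pi(z_1)=\Pi(a)-i\mu\int_a^{z_1}(V-V(a))\,dz+o(\mu).
\end{equation}

Since $AL=o(1)$, integration by parts and \eqref{ibp} with $j=3$ give
\[
\int_0^{z_1}\zeta\,dz=z_1-\Pi(a)\int_0^{z_1}\frac{z\,dz}{(V-c)^2}+o(1).
\]
Near $a$, write $V-V(a)=s^2$. Then $z\,dz=(\alpha_0+\alpha_1s+O(s^2))\,ds$, with $\alpha_0>0$. We insert an even cutoff in $s$. The odd term gives no contribution. By \eqref{ibp} with $j=2$, the remainder contributes $O(L\mu^{-1/3})$. Moreover,
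\[
\int_\R\frac{ds}{(s^2-\delta)^2}=\frac\pi2(-\delta)^{-3/2}=-\frac{i\pi}2\delta^{-3/2}.
\]
Since $\Pi(a)L\mu^{-1/3}=o(1)$, we conclude that
\begin{equation}\label{inner}
\int_0^{z_1}\zeta\,dz=z_1+\frac{i\pi\alpha_0}2\Pi(a)\delta^{-3/2}+o(1).
\end{equation}

\textit{Step 3 (The dispersion relation).} Put $C_0=\pi\alpha_0d/2$ and
\[
m_\mu=a+\frac1d\int_a^{1/\sqrt\mu}(V_\infty-V)\,dz,\qquad\text{so that }a\le m_\mu\le CL.
\]
Adding \eqref{outer} and \eqref{inner}, and using \eqref{Pi} and $\gamma^2=-i\mu/d$, we find
\begin{equation}\label{final}
\frac{i\mu d}{\Pi(a)}\int_0^\infty\zeta\,dz=1-C_0\mu\delta^{-3/2}+\gamma m_\mu(1+o(1)).
\end{equation}
For complex $\varsigma$ with $|\varsigma-1|\le1/2$, set
\[
\delta=(C_0\mu)^{2/3}(1+\gamma m_\mu\varsigma)^{-2/3}.
\]
The argument of $\gamma\varsigma$ lies in $[-5\pi/12,-\pi/12]$. Hence $\im\delta\ge\mu^{7/6}/C$, and the preceding estimates apply. The expression \eqref{final} is holomorphic in $\varsigma$ and equals $\gamma m_\mu(1-\varsigma+o(1))$. By Rouch\'e's theorem it has a zero when $\mu$ is small. This proves (iii).\qed

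\appendix

\section{Proofs of inequalities \eqref{maxreg}, \eqref{prod} and \eqref{comm}}\label{app}

\begin{proof}[Proof of \eqref{maxreg}]
Let $\hat h(\xi,k,\eta)$ be the Fourier transform of $h$ in $(x,y)$ and its sine transform in $z$. Put $\mathsf Z=\eta\pa_\eta$. Then $z\pa_z$ becomes $-\mathsf Z-1$, and $K$ becomes $\eta^{-2}$. By Plancherel's theorem and Hardy's inequality,
\begin{equation}\label{fourier}
\norm{\z h}\asymp\norm{(\hat h,\ \eta^{-1}\hat h,\ \eta^{-1}\mathsf Z\hat h)},\qquad\norm h_\cH\asymp\norm{(\eta\hat h,\ \hat h,\ \mathsf Z\hat h)}.
\end{equation}
Under the boundary conditions imposed on $\cS^m$ and $\cX^m$, we also have $\norm{\pa_z^jh}\asymp\norm{\eta^j\hat h}$ for the values of $j$ that occur. Hence
\[
\norm h_{\cS^m}\asymp\sum_{j\le m}\norm{\omega_j\mathsf Z^j\hat h}
\]
for certain weights $\omega_0\ge\omega_1\ge\dots\ge\omega_m$ depending on $(\xi,k,\eta)$. By Leibniz's formula, a multiplier is bounded on $\cS^m$ if it is bounded together with its $\mathsf Z$-derivatives.

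Let $\mathsf a=1+\eta^2+\xi^2\eta^{-2}+\eps(\xi^2+k^2)$, the symbol of $1+A_\eps$. Then $|\mathsf Z^j\mathsf a|\le2^j\mathsf a$. Applying \eqref{fourier} to $\eta\hat h$ and $\xi\eta^{-1}\hat h$, we get
\[
|h|_{m,\eps}\asymp\norm{(1+A_\eps)^{1/2}h}_{\cS^m},
\]
uniformly in $\eps$. Moreover $|\mathsf Z^je^{-t\mathsf a}|\le C_je^{-t\mathsf a/2}$, and $\bu_\infty\cdot\nabla$ only contributes a phase independent of $\eta$. For $t\le1$, Duhamel's formula therefore gives
\[
|\mathsf Z^j\hat h(t)|\le C\sum_{i\le j}\Big(e^{-t\mathsf a/2}|\mathsf Z^i\hat h(0)|+\int_0^te^{-(t-s)\mathsf a/2}|\mathsf Z^i\hat F(s)|\,ds\Big).
\]
The Cauchy-Schwarz and Young inequalities in time yield \eqref{maxreg}. Continuity in time follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of \eqref{prod}]
Let $B=1+|\ba|_m+\norm\ba_{H^mL^2}$. For $|\alpha|\le m-1$ we have $\norm{Z^\alpha\nabla\ba}\le CB$. This is clear if $\alpha_3=0$. Otherwise $Z^\alpha\nabla\ba$ has the form $z\pa_zZ^{\alpha'}\ba$, with $|\alpha'|\le m-1$. By the Hardy and Cauchy-Schwarz inequalities, it follows that
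\[
\norm{\z^{-1}Z^\alpha w}+\norm{\z^{-1/2}Z^\alpha w}_{L^2_{x,y}L^\infty_z}\le CB,\qquad|\alpha|\le m-1.
\]
For $|\alpha|\le m-4$, the Sobolev inequality gives
\[
\big\|\big(\z Z^\alpha(\bu-\bu_\infty),\ Z^\alpha\nabla\ba,\ Z^\alpha w\big)\big\|_{L^\infty}+\norm{\z^2Z^\alpha\ba_z}_{L^\infty_{x,y}L^2_z}\le CB.
\]
Also, $\z Z^\alpha(\bu^s-\bu_\infty)$ and $\z^2Z^\alpha\bu^s_z$ are bounded for every $\alpha$. In each term of Leibniz's formula, one factor carries at most $m-4$ derivatives. Hence $\norm{\z Z^\alpha N(\ba)}\le CB^2$ for $|\alpha|\le m-1$.

For $j=1,2$, the space $H^{m-1-j}H^j$ is an algebra. It contains $\ba$, $\nabla\ba$, $\ba_z$ and $w_z$, with norms at most $CB$. The tangential derivatives of $w$ up to order $m-2$ are bounded by $CB$ in $L^2_{x,y}L^\infty_z$. This bounds the remaining terms of $\norm{N(\ba)}_{\cS^m}$. Finally, $N(\ba)$ vanishes at $z=0$.
\end{proof}

\begin{proof}[Proof of \eqref{comm}]
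By \eqref{reg}, $\mathcal P_\eps\ba=w\ba_z$. For $\alpha\ne0$,
\[
\mathcal P_\eps\nabla^\alpha\ba=-\sum_{0<\alpha'\le\alpha}\binom\alpha{\alpha'}\nabla^{\alpha'}\ba\cdot\nabla\nabla^{\alpha-\alpha'}\ba-\sum_{0<\alpha'<\alpha}\binom\alpha{\alpha'}\nabla^{\alpha'}w\,\nabla^{\alpha-\alpha'}\ba_z.
\]
For $|\alpha|\le m-1$, these expressions and their first tangential derivatives are sums of terms
\begin{equation}\label{terms}
\nabla^i\ba\,\nabla^j\ba\quad(i,j\le m,\ i+j\le m+1),\qquad\nabla^iw\,\nabla^j\ba_z\quad(i,j\le m-1,\ i+j\le m).
\end{equation}
They vanish at $z=0$, and it suffices to bound them in $\cH$. As $m\ge10$, one of the two indices is at most $m-5$. For $l\le m-5$,
\[
\big\|\big(\z\nabla^l(\ba,\ba_z,w_z),\ \nabla^lw\big)\big\|_{L^\infty}+\norm{\z^2\nabla^l(\ba_z,\ba_{zz})}_{L^\infty_{x,y}L^2_z}\le C|\ba|_m.
\]
The other factor is estimated by
\[
\norm\ba_{H^mH^1}+\norm{\z\ba_{zz}}_{H^{m-1}L^2}+\sum_{i\le m-1}\norm{\z^{-1/2}\nabla^iw}_{L^2_{x,y}L^\infty_z}\le C\sum_{|\alpha|\le m-1}\sD(\nabla^\alpha\ba).
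\]
This proves \eqref{comm}.
\end{proof}

\end{document}
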